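# Doubly fair games beyond parity: a reduction for all Muller objectives, and the exact complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

In a doubly fair game, both players are subject to strong transition fairness. An objective α decides the plays in which both are fair, an objective β decides those in which neither is, and otherwise the fair player wins. Hausmann, Piterman, Sağlam and Schmuck reduced these games to parity games when α and β are parity objectives, and left Rabin, Streett and Emerson–Lei objectives open.

We give a reduction for all Muller objectives. It is linear in the arena, and it is smaller than theirs in the parity case. It also allows a separate objective for each of the four fairness outcomes, provided that being unfair never helps a player. Without this proviso, the problem is W[1]-hard in the number of colours.

We also classify the complexity for every combination of parity, Rabin, Streett and Emerson–Lei objectives. Mixing Rabin with Streett gives problems complete for the second level of the polynomial hierarchy.

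## 1. Introduction

### 1.1 The games

An *arena* is a finite directed graph (V,E) with n vertices and m edges. Each vertex has an outgoing edge and is owned by one of the players ∃ and ∀, who chooses the next edge there. The arena comes with a set F ⊆ E of *fair edges* and a colouring χ: E → 2^C, where c = |C|. We allow parallel edges. Vertex colourings are a special case, and subdividing edges converts our arenas into vertex-coloured simple graphs.

For H ⊆ E, let V(H) be the set of sources of its edges, H(v) the set of its edges leaving v, and χ(H) the set of its colours. The set of players who are *unfair* in H is

U(H) = { P : P owns some v ∈ V(H) with F(v) ⊄ H }.

Something *recurs* in a play if it occurs infinitely often. A *table* is a map w that assigns a winner w(X,U) ∈ {∃,∀} to each X ⊆ C and U ⊆ {∃,∀}. Write w(H) = w(χ(H),U(H)). A play whose set of recurring edges is I is won by w(I).

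A table thus consists of four *Muller objectives* 2^C → {∃,∀}, one for each U. It is *monotone* if being unfair never helps:

w(X, U ∪ {P}) = P implies w(X,U) = P.

The *fair α/β game* of [13] has the monotone table

w(X,∅) = α(X), w(X,{∃}) = ∀, w(X,{∀}) = ∃, w(X,{∃,∀}) = β(X).

We use the usual presentations of objectives.

- **Parity.** Colours carry positive integer priorities, and ∃ wins X if its largest priority is even. We put max ∅ = 1.
- **Rabin.** Given pairs (Gᵢ,Rᵢ) of colour sets, ∃ wins X if, for some i, X meets Gᵢ and avoids Rᵢ.
- **Streett.** The same, with ∀ in place of ∃.
- **Emerson–Lei.** The objective is a Boolean formula over the atoms "a ∈ X".

### 1.2 Previous results

The best previous result on doubly fair games is the main theorem of Hausmann, Piterman, Sağlam and Schmuck [13]. If α and β are parity objectives with priorities 1,…,2k and 1,…,d, the fair α/β game reduces to a parity game with 6nd(k+2) positions and 2k+d+2 priorities. Parity games are now known to be solvable in polynomial time; see Comin [6], who builds on work of OpenAI and of Hajiaghayi and Mittal. Hence fair parity/parity games are in P.

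The conclusion of [13] leaves Rabin, Streett and Emerson–Lei objectives open. That paper also introduces four-entry tables, but solves only α/β games.

When only ∀ has fair edges, Banerjee et al. [1] give fixpoint algorithms for Rabin and generalized Rabin objectives, and through these for Muller objectives. For r Rabin pairs they use O(n^{r+2} r!) symbolic steps. Related gadget reductions exist for stochastic parity and Rabin games [4,5].

One can always encode fairness in an Emerson–Lei objective, using new colours for every fair edge. The algorithms of Hausmann, Jurdziński and Piterman [11] then have a time bound that is factorial in the number of fair edges. The usual conversion of α and β to parity objectives does not directly apply, because a product with an automaton splits vertices and changes which plays are fair.

### 1.3 New results

**Theorem 1.** Let w be a monotone table. There is a tree T, depending only on w, with h ≤ 2c+3 levels, ℓ leaves and |T| = 2^{O(c log c)} nodes, such that the following holds. Every game with table w reduces to an explicit parity game with n(2|T|+ℓ) positions, O(m|T|) moves and h priorities. Each vertex has a designated position with the same winner.

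The *Zielonka tree* Z_α of an objective α has the set of all its colours at the root [15]. The children of a set are its maximal subsets with the opposite winner. Let h_α and ℓ_α be its numbers of levels and leaves.

**Corollary 2.**

1. For all Muller objectives α and β, the fair α/β game reduces to a parity game with at most n|Z_β|(2|Z_α|+ℓ_α+4) positions and h_α+h_β+1 priorities.
2. For parity objectives as above, nd(4k+5) positions and 2k+d priorities suffice.
3. Games with monotone tables can be solved in time 2^{O(c log c)} times a polynomial in the input size. Under the Exponential Time Hypothesis (ETH), the exponent cannot be improved to o(c log c).

Part 1 answers the question of [13]. Part 2 recovers the main theorem of [13] with two fewer priorities and a constant factor fewer positions.

**Theorem 3.** Deciding whether ∃ wins a fair α/β game from a given vertex has the following complexity. Every entry other than P is a completeness result.

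| | β parity | β Rabin | β Streett | β Emerson–Lei |
|---|---|---|---|---|
| **α parity** | P | NP | coNP | PSPACE |
| **α Rabin** | NP | NP | Π₂ᵖ | PSPACE |
| **α Streett** | coNP | Σ₂ᵖ | coNP | PSPACE |
| **α Emerson–Lei** | PSPACE | PSPACE | PSPACE | PSPACE |

The entry P is due to [13,6], and the PSPACE entries follow easily from [14]. The new content is the NP and coNP upper bounds and the two mixed entries. In particular, fair Rabin/Rabin games reduce in polynomial time to ordinary Rabin games.

Finally, neither the exponential size of T nor the monotonicity hypothesis can be removed from Theorem 1 under standard assumptions.

**Theorem 4.**

1. Solving games whose table is monotone and consists of four parity objectives is PSPACE-complete.
2. For arbitrary tables, solving games is W[1]-hard with parameter c. This holds even for parity objectives when only ∃ has fair edges.

By part 2 and [6], arbitrary tables have no reduction to parity games running in time f(c)·m^{O(1)}, unless FPT = W[1].

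**Sources of ideas.** Letting the players walk through a Zielonka tree comes from Hausmann, Lehaut and Piterman [12]. Charging a priority for control of a fair move comes from [5,13]. The alternating restriction to subarenas is in the spirit of [9,15]. The hardness proofs adapt the clause–literal games of [8,14].

## 2. Preliminaries

We use the following results on ordinary games on finite graphs.

- Muller games are determined with finite-memory strategies [10]. This covers our games, since the winner depends only on the set of recurring edges.
- A player who wins with a Rabin objective has a positional winning strategy [15]. This applies to both players in a parity game.
- Rabin games are NP-complete and Streett games are coNP-complete [8]. Emerson–Lei games are PSPACE-complete [14].
- Parity games with N positions and h priorities can be solved in time polynomial in N+2^h [2].
- Under ETH, Rabin games with r pairs cannot be solved in time 2^{o(r log r)} n^{O(1)} [3].

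Throughout, P and Q denote opposite players.

A *subarena* is a nonempty H ⊆ E such that all targets of its edges lie in V(H). In the game on H, only edges of H may be used. Fairness still refers to the original set F.

A subarena K ⊆ H is *P-closed in H* if K(v) = H(v) for every v ∈ V(K) owned by P. A *P-dominion of H* is a Q-closed subarena D of H such that P wins the game on D from every vertex. A *P-core of H* is a strongly connected P-dominion D with w(D) = P.

**Lemma 5.**

(a) Let K be P-closed in H. If P wins from v ∈ V(K) in H, then P wins from v in K. If P ∉ U(H), then P ∉ U(K).

(b) If P wins from v in H, then some P-dominion of H contains v, and H has a P-core.

*Proof.* (a) In K, player P keeps all her edges, and Q has no new options.

(b) Winning does not depend on finite prefixes. Hence the edges with both ends in P's winning region form a P-dominion.

For a core, fix a finite-memory winning strategy. Consider the graph of reachable pairs (vertex, memory state), and take a bottom strongly connected component. Let D be the set of edges used in it. Then D is strongly connected and Q-closed, and the strategy wins inside D from every pair of the component. Some play consistent with the strategy uses every move of the component infinitely often. Its set of recurring edges is D, so w(D) = P. ∎

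By (a) and determinacy, P wins in H from every vertex of a P-dominion of H.

## 3. The reduction

### 3.1 The tree

Each node s of T has a label (X_s,U_s). Its *winner* is W(s) = w(X_s,U_s), and its *loser* L(s) is the other player. The root is labelled (C,{∃,∀}).

A *reply* at s is a pair (X,U) such that

- X ⊆ X_s;
- W(s) ∈ U if and only if W(s) ∈ U_s;
- w(X,U) = L(s).

The children of s are labelled by the replies that are maximal under componentwise inclusion. Winners therefore alternate along each branch. Unlike in a Zielonka tree, labels need not decrease, since the loser may add herself to U. We write T_s for the subtree rooted at s.

Suppose a child has the same colour set as s. Its second component must then differ from U_s, and by monotonicity it is obtained by removing L(s). For any other child, the colour set shrinks and |U| grows by at most one. So 2|X_s|+|U_s| strictly decreases along each branch, and T has at most 2c+3 levels.

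A node of depth j is determined by the last depth at which each colour is present, together with j bits describing the changes of U. Hence

|T| ≤ 2^{2c+3}(2c+3)^c.

### 3.2 The parity game

For every vertex v and node s there are positions rev(v,s) and act(v,s). If s is a leaf, there is also a position free(v,s). The designated position of v is act(v,root).

To *play* an edge e from v to u at node s is to move to rev(u,s′). Here s′ is the deepest node on the path from the root to s with χ(e) ⊆ X_{s′}.

The owners and moves are as follows. An appeal is available only if its target node exists.

**rev(v,s) belongs to W(s)**, who may

- *accept*, moving to act(v,s); or
- *appeal*, moving to rev(v, parent of s).

**act(v,s) belongs to L(s)**, who may

- *descend* to act(v,t) for a child t of s, or to free(v,s) if s is a leaf;
- *appeal*, moving to rev(v, grandparent of s);
- play any edge leaving v, if L(s) owns v; or
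- play any fair edge leaving v, if W(s) owns v and W(s) ∉ U_s. We call this a *demand*.

**free(v,s) belongs to the owner of v**, who plays any edge leaving v.

Informally, W(s) ∉ U_s is a promise by W(s) to be fair. The opponent may test the promise by demanding fair edges.

All positions with node s have priority π₀ − depth(s). We choose π₀ ∈ {h,h+1} so that this priority is even exactly when W(s) = ∃. The size bounds of Theorem 1 are immediate.

We need three observations.

- **(O1)** Every move keeps the node, goes to a child, or goes to an ancestor. So every closed walk has a *top node* s, with all its nodes in T_s. Repeating the walk forever is winning for W(s).
- **(O2)** An appeal by a player leads to a node whose loser is that player.
- **(O3)** Every move into act(v,s) is made by W(s).

## 4. Correctness

Both games are determined. It therefore suffices to derive a contradiction from the following assumption: P wins the fair game from v₀, while Q wins the parity game from act(v₀,root) with a positional strategy τ.

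Let Γ be the graph of positions and moves reachable from act(v₀,root) when Q follows τ. By (O1), the top node of every closed walk in Γ has winner Q.

Let D be a subarena and t a node. Call a position act(v,r) *D-unsafe* if

P owns v, W(r) = P, P ∉ U_r, and F(v) ⊄ D.

These are the positions where Q can demand an edge outside D. A move of Γ is *(D,t)-allowed* unless it is made by P and does one of the following:

1. it plays an edge outside D from a vertex owned by P;
2. it appeals to a node outside T_t;
3. it enters a D-unsafe position.

By (O3), no allowed move enters a D-unsafe position. If D′ ⊆ D and t′ ∈ T_t, then every (D′,t′)-allowed move is (D,t)-allowed.

A *stage* is a tuple (B,H,D,t), where B is a set of positions of Γ, H is a subarena, D is a P-dominion of H, and t is a node, such that:

- **(S1)** χ(D) ⊆ X_t and U(D) ⊆ U_t.
- **(S2)** act(v,t) ∈ B for some v ∈ V(D).
- **(S3)** Every (D,t)-allowed move from B ends in B, and any edge it plays lies in H.
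- **(S4)** Either t is the root, or W(t) = P and all nodes occurring in B lie in the subtree of the parent of t.

A stage exists. Take all positions of Γ for B, take H = E, let D be a P-dominion containing v₀, and let t be the root.

We show that every stage yields another stage with a strictly deeper node. Since T is finite, this is the required contradiction.

Fix a stage (B,H,D,t). Below, "allowed" and "unsafe" refer to D and t. By (S1), act(v,t) is not unsafe for any v ∈ V(D).

Let K consist of the positions of B that have their vertex in V(D), have their node in T_t, and are not unsafe. By (S2), K is nonempty.

**Step 1. Every allowed move from K ends in K, and any edge it plays lies in D.**

The move ends in B, at a position that is not unsafe. It remains to check its vertex and node.

Accepting, descending and allowed appeals by P keep the vertex and stay in T_t. An appeal by Q leads to an ancestor with winner P, by (O2). If t is not the root, (S4) shows that the only ancestor outside T_t that can occur in B is the parent of t. Its winner is Q. So Q's appeals also stay in T_t.

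Now suppose the move plays an edge e from v. By (S3), e ∈ H. There are three cases.

- If Q owns v, then e ∈ D because D is Q-closed in H.
- If P owns v and makes the move, then e ∈ D because the move is allowed.
- If P owns v and Q makes the move, then it is a demand. The position is not unsafe, so e ∈ F(v) ⊆ D.

Thus the new vertex lies in V(D). Since χ(e) ⊆ X_t, the new node lies in T_t.

**Step 2. Every position of K has an allowed move.**

Q's moves under τ are always allowed. Consider a position of P. At rev(v,r), she may accept unless act(v,r) is unsafe. In that case r ≠ t, so she may appeal. At her other positions, she may play an edge of D if she owns v, and may descend if she does not.

We can therefore choose a bottom strongly connected component B′ of K under allowed moves, and a closed walk through all of B′. Let s ∈ T_t be its top node. Then W(s) = Q and L(s) = P.

**Step 3. If a vertex v occurs in B′, then act(v,s) ∈ B′.**

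Positions of the forms act and free are entered only by accepting or descending. These moves keep the vertex and form no cycle. Walking backwards in B′ therefore reaches some rev(v,r) ∈ B′. Choose one with r of least depth.

If W(r) = P, then r ≠ s, and P has an allowed appeal to the parent of r. This contradicts minimality, so W(r) = Q. By minimality again, τ accepts at rev(v,r). Hence act(v,r) ∈ B′.

If r ≠ s, the grandparent of r lies in T_s, because r and s have the same winner. Then P has an allowed appeal from act(v,r), contradicting minimality. So r = s.

**Step 4. Let H′ be the set of edges played by allowed moves from B′. Then H′ is a P-closed subarena of D, and**

χ(H′) ⊆ X_s, and Q ∈ U(H′) implies Q ∈ U_s. (∗)

By Step 1, H′ ⊆ D. Both ends of each edge of H′ occur in B′. Let v be any vertex occurring in B′.

If P owns v, she may play every edge of D(v) at act(v,s). So H′(v) = D(v), which is nonempty.

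Suppose Q owns v and H′(v) is empty. Start at act(v,s), let P always accept or descend, and let Q follow τ. These moves are allowed, since no position with vertex v is unsafe. No edge is ever played, so we obtain a closed walk in which the only upward moves are appeals by Q. It contains an appeal, and hence its top node is entered by one. By (O2), that node has winner P, which is impossible in Γ.

Thus H′ is a subarena, its vertices are those occurring in B′, and it is P-closed in D.

Each e ∈ H′ is played by a move ending at a node of T_s whose colour set contains χ(e). So χ(H′) ⊆ X_s. Finally, suppose Q ∉ U_s. For each v ∈ V(H′) owned by Q, player P may demand every edge of F(v) at act(v,s). Hence Q ∉ U(H′), proving (∗).

**Step 5. The next stage.**

By Lemma 5(a), P wins everywhere in H′. Let D′ be a P-core of H′. Since D′ is Q-closed in H′, Lemma 5(a) and (∗) show that Q ∈ U(D′) implies Q ∈ U_s. Put

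U′ = U(D′) ∪ (U_s ∩ {Q}).

Then Q ∈ U′ if and only if Q ∈ U_s. Since w(D′) = P, monotonicity gives w(χ(D′),U′) = P. So (χ(D′),U′) is a reply at s. Some child t′ of s therefore satisfies χ(D′) ⊆ X_{t′} and U(D′) ⊆ U_{t′}.

We check that (B′,H′,D′,t′) is a stage.

- (S1) was just shown.
- For (S2), take v ∈ V(D′). By (S1), act(v,t′) is not D′-unsafe, so it is not D-unsafe. It is therefore reached by an allowed descent from act(v,s) ∈ B′.
- (S3) holds because every (D′,t′)-allowed move is (D,t)-allowed.
- (S4) holds because W(t′) = P and s is the top node of B′.

The node t′ is strictly deeper than t. This proves Theorem 1. ∎

### Proof of Corollary 2

**(1)** By duplicating colours, assume that α and β use disjoint sets C_α and C_β. The nodes of T are then of three kinds.

- *Nodes (C_α ∪ Y, {∃,∀}).* Let Q be the winner. The children are (C_α ∪ Y, {Q}) and the nodes (C_α ∪ Y′, {∃,∀}) for the children Y′ of Y in Z_β.
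- *Nodes (C_α ∪ Y, {Q}).* The children are the nodes (X ∪ Y, ∅), where X is a maximal subset of C_α with α(X) = Q. These sets X are either the root of Z_α or its children.
- *Nodes (X ∪ Y, ∅).* The children correspond to the children of X in Z_α.

So T is obtained from Z_β by attaching one extra child to each node. Below that child is a copy of Z_α, possibly without its root. Therefore

|T| ≤ |Z_β|(|Z_α|+2), ℓ ≤ |Z_β|ℓ_α, h ≤ h_α+h_β+1.

**(2)** Here Z_α and Z_β are paths with 2k and d nodes. This gives at most nd(4k+5) positions. The deepest node of Z_β has winner ∀, and the root of Z_α has winner ∃. So that root is omitted in the deepest copy, and h ≤ 2k+d.

**(3)** The tree can be built with 2^{c+2} evaluations of w and 2^{O(c)}|T| further steps. Apply [2] to the parity game. The lower bound holds already for F = ∅, by [3], since r Rabin pairs need only 2r colours. ∎

## 5. Proof of Theorem 3

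In this section, w is the table of a fair α/β game. Parity objectives are special cases of both Rabin and Streett objectives. Exchanging the players complements the decision problem and exchanges Rabin with Streett.

For the upper bounds, it is therefore enough to treat Rabin/Rabin, Streett/Rabin and Emerson–Lei objectives.

### 5.1 Upper bounds

Give every edge a new colour of its own. Fairness of each player is then expressed by a Boolean formula of polynomial size. So any table of four Emerson–Lei objectives defines an ordinary Emerson–Lei game of polynomial size, and the problem is in PSPACE.

For the other bounds, call a subarena H

- *won* if it has no ∀-dominion, that is, if ∃ wins everywhere in it;
- *clean* if it has no ∀-dominion K with ∀ ∉ U(K).

The empty set counts as both won and clean.

For N ⊆ E, let H ⊖ N be the largest ∃-closed subarena of H that avoids N. Let H° be the largest ∃-closed subarena K of H with ∀ ∉ U(K). Each is taken to be empty if no such subarena exists. They are well defined because the defining properties are preserved by unions.

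Both are computable in polynomial time. Start from H∖N or H, respectively. Repeatedly delete edges into dead ends, and delete all edges leaving a vertex that violates the required property.

The ∀-dominions of H ⊖ N are exactly the ∀-dominions of H that avoid N. Similarly, H is clean if and only if H° is clean. Dominions of opposite players are disjoint, so:

(†) If D is an ∃-dominion of H, then H is won if and only if H ⊖ D is won, and H is clean if and only if H ⊖ D is clean.

If χ(D) satisfies a Rabin objective, fix a pair (Gᵢ,Rᵢ) that witnesses this. Let N_D be the nonempty set of edges of D with a colour in Gᵢ. Every subset of D that violates the objective avoids N_D.

**Lemma 6.** Let D be a subarena.

(a) If ∃ ∉ U(D), then D is won if and only if D is clean.

(b) Suppose α is Rabin, U(D) = ∅ and w(D) = ∃. Then D is won if and only if D ⊖ N_D is clean.

(c) Suppose β is Rabin, U(D) = {∃,∀} and w(D) = ∃. Then D is won if and only if D is clean and D ⊖ N_D is won.

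*Proof.* The forward implications are immediate. For the converses, suppose D is not won, and let K be a ∀-core of D.

In (a) and (b), Lemma 5(a) gives ∃ ∉ U(K). Since w(K) = ∀, it follows that U(K) = ∅. This proves (a). In (b), K also violates α, so it avoids N_D.

In (c), if ∀ ∉ U(K), then D is not clean. Otherwise w(K) = ∀ forces U(K) = {∃,∀}. Then K violates β and avoids N_D. ∎

**Lemma 7.** Cleanness is in NP if α is Rabin, and in coNP if α is Streett.

*Proof.* For Rabin α, use the following nondeterministic procedure on input H.

1. Replace H by H°. Accept if it is empty.
2. Guess a ∀-closed subarena D of H with w(D) = ∃. Since ∀ ∉ U(D), necessarily U(D) = ∅.
3. Recursively verify that D ⊖ N_D and H ⊖ D are clean.

If both are clean, then D is an ∃-dominion by Lemma 6(b), and H is clean by (†).

Conversely, let H = H° be nonempty and clean. Then H is not a ∀-dominion of itself, so it has an ∃-core D. For this guess, both recursive arguments are clean.

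The two arguments are disjoint subsets of H, and both avoid N_D. By induction, there are at most |H| calls with a nonempty argument. So the procedure runs in polynomial time.

Now let α be Streett. To certify that H is not clean, guess an ∃-closed subarena K with ∀ ∉ U(K), and verify that ∀ wins everywhere in K. After exchanging the players, Lemma 6(a) turns this into a cleanness test for a Rabin objective. That test is in NP. ∎

Now let β be Rabin. The following procedure verifies that H is won.

1. Accept if H is empty.
2. Guess a ∀-closed subarena D of H with w(D) = ∃, and test that D is clean.
3. If U(D) = {∃,∀}, recursively verify that D ⊖ N_D is won.
4. Recursively verify that H ⊖ D is won.

Since w(D) = ∃, either ∃ ∉ U(D) or U(D) = {∃,∀}. Soundness therefore follows from Lemma 6(a), Lemma 6(c) and (†). For completeness, choose D to be an ∃-core. As before, there are at most |H| calls with a nonempty argument.

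To verify that ∃ wins from v, guess a ∀-closed subarena containing v and verify that it is won. By Lemma 7, the problem is in NP for Rabin α, and in NP^NP = Σ₂ᵖ for Streett α.

### 5.2 Hardness inherited from one objective

Taking F = ∅ shows that the problem is at least as hard as ordinary α-games.

To transfer hardness from β, add two sinks, each with an ordinary self-loop. Arrange that α awards one sink to ∃ and the other to ∀. To put a *toll* on an edge, subdivide it by one vertex of each player. Give each new vertex a fair edge to the sink that its owner loses.

Taking such an exit loses at once. So the winners are the same as in the subarena H₀ without exits and sinks. If there are no other fair edges, both players are unfair in a play of H₀ when a toll recurs, and both are fair otherwise.

Putting a toll on every edge reduces an ordinary β-game to a fair parity/β game. This gives all the NP, coNP and PSPACE lower bounds.

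### 5.3 Streett/Rabin games are Σ₂ᵖ-hard

We reduce from the following Σ₂ᵖ-complete problem: given a CNF formula ψ(x,y), is there an assignment to the variables x that makes ψ(x,·) unsatisfiable? We may assume that every clause contains a y-literal. To ensure this, replace each clause A by A ∨ y₀ and A ∨ ¬y₀, for a new variable y₀.

At a hub, ∃ chooses a clause. Then ∀ chooses one of its literals. The play returns to the hub along an edge coloured by that literal. The return edges of x-literals carry tolls.

Call a variable *pure* in a set of literals if exactly one of its two literals is present. The objectives are:

- **β:** some x-variable is pure in the recurring set. This is a Rabin objective.
- **α:** no y-variable is pure in the recurring set, and the sink that ∃ loses does not recur. This is a Streett objective.

**Suppose ψ(x,·) is unsatisfiable for some assignment x.** Let S be the set of clauses with no true x-literal. Consider an auxiliary game in which ∃ repeatedly chooses a clause of S and ∀ chooses one of its y-literals. Player ∀ wins if some y-variable is pure in the recurring set.

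This is a Rabin objective for ∀. By unsatisfiability, any positional strategy of ∀ chooses complementary literals in two clauses. Alternating between those clauses defeats it. So ∃ wins the auxiliary game.

In H₀, she follows her auxiliary strategy and repeats the clause whenever ∀ answers with an x-literal. If x-literals recur, both players are unfair. All these literals are false under x, so β holds. Otherwise both players are fair, and α holds. Thus ∃ wins.

**Suppose ∃ wins from the hub.** Let S be a nonempty set of clauses and Y a set of x-variables. Let H(S,Y) be the part of H₀ reachable from the hub when ∃ is restricted to S and ∀ may not choose literals of variables in Y. This is a subarena, because every clause has a y-literal.

Call (S,Y) *good* if ∃ wins from the hub in H(S,Y) and no variable of Y occurs in S with both signs. The pair (all clauses, ∅) is good. Choose a good pair with |Y| largest, and an ∃-core D of H(S,Y). Since D is strongly connected and ∀-closed, D = H(S′,Y) for some S′ ⊆ S.

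Suppose D contains an x-literal. Then both players are unfair in D, so D satisfies β. Hence some x-variable z ∉ Y occurs in S′ with exactly one sign. The subarena H(S′,Y∪{z}) is ∃-closed in D, so (S′,Y∪{z}) is good. This contradicts maximality.

Thus every x-variable occurring in S′ lies in Y and has only one sign there. Choose an assignment x that falsifies all x-literals of S′. If some y satisfied ψ(x,y), then ∀ could win in D by always choosing a true y-literal. But ∃ wins in D. So ψ(x,·) is unsatisfiable.

Exchanging the players gives the Π₂ᵖ entry. This proves Theorem 3. ∎

## 6. Proof of Theorem 4

### 6.1 Monotone tables of parity objectives

Membership in PSPACE was shown in Section 5.1. For hardness, take a quantified Boolean formula

Φ = O_N x_N … O₁ x₁ ψ,

where ψ is in CNF and each quantifier Oᵢ is identified with a player. We say that ∃ *wins Φ* if it is true, and that ∀ wins it otherwise.

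In the *literal game*, ∀ repeatedly chooses a clause and ∃ chooses one of its literals. A player who has no choice available loses. In an infinite play, let i be the largest index of a recurring literal. Player Oᵢ wins if and only if exactly one of xᵢ and ¬xᵢ recurs.

**Lemma 8.** The player P who wins Φ wins the literal game.

*Proof.* We use induction on N. For N = 0, either there is no clause or there is an empty clause, and the claim is immediate.

Let Φ_b be the simplified formula obtained by setting x_N = b, and suppose P wins it. In *mode b*, player P simulates a winning strategy for the literal game of Φ_b. The following *exceptional* rounds are left out of the simulation.

- If P = ∃ and the chosen clause contains the literal made true by x_N = b, she chooses that literal.
- If P = ∀, he chooses an original clause corresponding to his simulated choice. The round is exceptional if ∃ answers with the literal made false by x_N = b.

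Literals of x_N are chosen only in exceptional rounds.

If P = O_N, then P wins some Φ_b and stays in mode b. Otherwise P wins both Φ₀ and Φ₁. In that case P changes mode and restarts the simulation after each exceptional round.

If there are infinitely many exceptional rounds, exactly one literal of x_N recurs in the first case, and both recur in the second. So P wins. If there are finitely many, P wins by induction. ∎

We now implement the literal game. Assume ψ has at least one clause and no empty clause. At a hub, ∀ chooses a clause, and then ∃ chooses a literal. The vertices xᵢ and ¬xᵢ belong to Oᵢ. From xᵢ, an ordinary edge aᵢ leads to the hub. From ¬xᵢ, an ordinary edge bᵢ and a fair edge fᵢ lead to the hub.

Let gᵢ = 4i if Oᵢ = ∃, and gᵢ = 4i+1 otherwise. Thus gᵢ is good for Oᵢ and gᵢ+1 is bad for Oᵢ. Use the edges as colours. For each set U of unfair players, assign these priorities, and give all other edges priority 1.

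| | aᵢ | bᵢ | fᵢ |
|---|---|---|---|
| Oᵢ ∉ U | gᵢ | gᵢ | gᵢ+1 |
| Oᵢ ∈ U | gᵢ+1 | gᵢ | gᵢ+1 |

Adding a player to U only raises some priorities to values that are bad for that player. So the table is monotone.

Let P win Φ and follow Lemma 8. At a vertex ¬xⱼ that she owns, she takes fⱼ exactly when a literal of higher index has occurred since the previous visit to ¬xⱼ.

Let i be the largest recurring index. Then P is fair at her vertices of smaller index. If P = Oᵢ, she also takes fᵢ only finitely often. There are three cases.

- P = Oᵢ, and of the two literals only xᵢ recurs. Then P is fair, and the top priority is gᵢ.
- P = Oᵢ, and only ¬xᵢ recurs. The top priority is again gᵢ.
- P ≠ Oᵢ, and both recur. Either fᵢ recurs or Oᵢ is unfair. In both cases the top priority is gᵢ+1.

So P wins. This proves part 1. ∎

### 6.2 Arbitrary tables

We reduce from Multicoloured Independent Set, which is W[1]-hard with parameter q [7]. The input is a graph with edge set J, which we assume nonempty, and a partition of its vertices into nonempty sets V₁,…,V_q. The question is whether some independent set contains a vertex of each Vᵢ. Vertices of Vᵢ have *level* i.

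The arena is as follows.

- At a hub, ∀ chooses j ∈ J. Then ∃ moves to an endpoint of j.
- Each x ∈ Vᵢ belongs to ∃. It has a fair edge e_x to a vertex zᵢ and an ordinary edge f_x to a vertex x′.
- At zᵢ, player ∃ moves to any vertex of Vᵢ.
- At x′, player ∀ either moves to the hub or takes an edge b_x back to x.

For x ∈ Vᵢ, assign the following priorities. All other edges have priority 1.

| | e_x | f_x | b_x |
|---|---|---|---|
| ∃ fair | 2i−1 | 2i−1 | 2i |
| ∃ unfair | 2i | 2i−1 | 1 |

The two priority functions need at most 4q colours in total. In each play below, i denotes the highest recurring level.

**Suppose {a₁,…,a_q} is independent, with each aᵣ ∈ Vᵣ.** Player ∃ always chooses an endpoint outside this set. From zᵣ she moves to aᵣ. At x ∈ Vᵣ she takes f_x if she has just come from zᵣ, and e_x otherwise.

Then aᵢ recurs, and so does some e-edge of level i. If ∃ is unfair, the top priority is therefore 2i. If she is fair, e_{aᵢ} recurs. She takes this edge only immediately after b_{aᵢ}, so the top priority is again 2i. Thus ∃ wins.

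**Suppose there is no such independent set.** Consider an auxiliary game in which ∀ repeatedly poses a *challenge* j ∈ J and ∃ *answers* with an endpoint. Player ∃ wins if some vertex of the highest recurring level does not recur. This is a Rabin objective, with one pair for each vertex.

The image of any positional strategy of ∃ is a vertex cover. Its complement is independent, so the image contains a whole set Vᵣ. Player ∀ defeats the strategy by cycling through the challenges answered in Vᵣ. Hence ∀ has a winning strategy σ in the auxiliary game.

In the arena, ∀ plays as follows.

- At the hub he follows σ, repeating the current challenge until it is answered. The answer is x if e_x is the first e-edge taken after the challenge was posed. This x is an endpoint of the challenge.
- He marks x whenever a vertex of higher level is visited, and unmarks it when e_x is taken. At x′ he takes b_x exactly when x is marked.

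If no e-edge of level i recurs, then ∃ is unfair and the top priority is 2i−1. So ∀ wins.

Assume instead that some e-edge of level i recurs. Then the play does not end in a loop f_x b_x, so no recurring vertex stays marked forever. Vertices of level below i are marked infinitely often, so ∃ is fair at them. Vertices of level i are marked only finitely often, so no b-edge of level i recurs.

Player ∃ is also fair at level i:

- If the hub does not recur, then no f-edge of level i recurs, since each is followed by a b-edge or a move to the hub. So every recurring x ∈ Vᵢ uses e_x infinitely often.
- If the hub recurs, each stretch between consecutive hub visits stays within one level, and produces an answer if it contains an e-edge. Hence i is the highest level answered infinitely often. Since σ is winning, e_x recurs for every x ∈ Vᵢ.

So ∃ is fair and the top priority is 2i−1. Thus ∀ wins, which proves part 2. ∎
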